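\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Coprime inhomogeneous approximation]{Short proofs in coprime inhomogeneous Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\in\N$ and $\alpha,\gamma\in\R$, write $\|\gamma-n\alpha\|'$ for the least value of $|\gamma-n\alpha+m|$ over integers $m$ coprime to $n$. Jitomirskaya and Liu showed that, whatever the irrational $\alpha$, almost all $\gamma$ satisfy
\[
\liminf_{n\to\infty}n\|\gamma-n\alpha\|'=0,
\]
and that no constant bounds this lower limit for all irrational $\alpha$ and all $\gamma$. We give a short proof of each result. The first uses the spacing of fractions and needs no information about primes. The second gives explicit examples with $\gamma=1/2$.
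\end{abstract}

\maketitle

\section{Introduction}

Fix an irrational $\alpha$, a real $\gamma$ and a positive function $\psi$. Inhomogeneous approximation asks whether
\begin{equation}\label{psi}
|\gamma-q\alpha+p|\le\psi(|q|)
\end{equation}
has infinitely many integer solutions. By a theorem of Minkowski, it does when $\psi(q)=1/(4q)$ and $\gamma\notin\alpha\Z+\Z$; see \cite[Chapter III]{Cassels}.

The problem changes if $p$ and $q$ must be coprime. Chalk and Erd\H{o}s \cite{CE} found infinitely many coprime solutions with $\psi(q)$ a constant multiple of $q^{-1}(\log q/\log\log q)^2$. Laurent and Nogueira \cite{LN} asked whether $\psi(q)=C/q$ suffices, and Jitomirskaya and Liu \cite{JL} showed that no absolute constant $C$ does. Moshchevitin \cite{Mo} later strengthened their result. We prove it in the following form, whose last sentence is an addition to \cite[Theorem 1.1]{JL}.

\begin{theorem}\label{thmexp}
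Let $C>0$. There are an irrational $\alpha\in(0,1)$ and a number $\gamma\in[0,1)\setminus(\alpha\Z+\Z)$ for which only finitely many coprime pairs $(p,q)\in\Z^2$ with $q\ne0$ satisfy
\begin{equation}\label{Cq}
|\gamma-q\alpha+p|\le\frac{C}{|q|}.
\end{equation}
One can take $\gamma=1/2$ and $\alpha$ quadratic.
\end{theorem}

\begin{remark}
As in \cite{JL}, the examples come in dense uncountable families, in $\alpha$ as well as in $\gamma$. We verify this in Remark \ref{dense}.
\end{remark}

For the metric problem, put
\[
\|\gamma-n\alpha\|'=\min\{|\gamma-n\alpha+m|:m\in\Z,\ \gcd(n,m)=1\}.
\]
Without the coprimality condition, Kim \cite{Kim} proved that $\liminf n\|\gamma-n\alpha\|=0$ for almost every $\gamma$. With it, Laurent and Nogueira \cite{LN} solved \eqref{psi} for $\psi(q)=2/q$ and almost every $\gamma$, under a growth restriction on the continued fraction denominators of $\alpha$. The main theorem of Jitomirskaya and Liu \cite[Theorem 1.3]{JL} covers every irrational number and every positive constant.

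\begin{theorem}\label{mainthm}
Let $\alpha\in\R\setminus\Q$. Then Lebesgue almost all $\gamma\in\R$ satisfy
\[
\liminf_{n\to\infty}n\|\gamma-n\alpha\|'=0.
\]
\end{theorem}

The proof in \cite{JL} counts the coprime pairs for which $q\alpha-p$ lies in a given interval, and places a small interval around each of these points. The count is a sieve over the primes dividing $\gcd(p,q)$. Large primes are split into four ranges and treated with the prime number theorem, Mertens' theorem and a dichotomy on the growth of the denominators of $\alpha$. The resulting asymptotic formula gives quasi-independence along a subsequence, and a second moment Borel--Cantelli lemma finishes the argument. Wang \cite{Wang} recently carried this scheme over to non-singular vectors in dimension at least two. The estimate for large primes used there does not apply in dimension one.

We keep from \cite{JL} the plan of counting points and thickening them, and the use of equidistribution for small divisors. Two changes remove the rest. First, we sort the pairs by the \emph{exact value} of $\gcd(p,q)$. Many pairs divisible by a given prime can represent the same fraction $p/q$, but different pairs with the same gcd cannot. The spacing of fractions then bounds the contribution of all large divisors at once. Second, we conclude with the Lebesgue density theorem. This needs only a lower bound for the count, so inclusion-exclusion and quasi-independence are unnecessary.

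\begin{remark}
The following ingredients also come from earlier work.
\begin{itemize}
\item Counts of the kind in \S 2 go back to Watson \cite{Watson}, who showed that $\gcd(n,\lfloor n\alpha\rfloor)=1$ on a set of density $6/\pi^2$, and to Estermann \cite{Es}. We do not use their results, and we claim no novelty for the statement of Theorem \ref{count}. The density argument in \S 3 is a standard device of metric number theory; see \cite{BDGW} for a general treatment.
\item Large squares free of coprime pairs were built with the Chinese remainder theorem by Erd\H{o}s \cite{Er}. They underlie the examples in \cite{JL,Mo} and ours. Lemma \ref{transfer} rests on the classical transference identity \cite[Chapter V]{Cassels}. It is a partial converse to \cite[\S 4]{LN}, where solutions are produced from coprime pairs near $(q_{k-1}\gamma,q_k\gamma)$, the $q_k$ being the denominators of $\alpha$. It lets us fix $\gamma=1/2$ in advance, in place of the inductive construction of $\gamma$ in \cite{JL}.
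\end{itemize}
\end{remark}

The only outside tools are the equidistribution of $n\alpha$ modulo one, the Lebesgue density theorem, the Chinese remainder theorem and the facts on continued fractions listed below. We count coprime pairs in \S 2 and deduce Theorem \ref{mainthm} in \S 3. Theorem \ref{thmexp} is proved, independently, in \S 4.

We write $\|x\|=\operatorname{dist}(x,\Z)$, and use $|A|$ for Lebesgue measure and $\#S$ for cardinality. Distances in $\R^2$ are taken in the maximum norm. Replacing $(\alpha,p)$ by $(\alpha+1,p+q)$ changes neither $q\alpha-p$ nor $\gcd(p,q)$, so we may suppose that $\alpha\in(0,1)$. Let $\alpha=[a_1,a_2,\dots]$ be its continued fraction and $p_k/q_k$ its convergents. Then (see \cite[Chapter I]{Cassels})
\[
q_{-1}=0,\quad q_0=1,\quad q_k=a_kq_{k-1}+q_{k-2},\quad p_kq_{k-1}-p_{k-1}q_k=\pm1,
\]
and
\begin{gather}
\frac1{2q_{k+1}}\le|q_k\alpha-p_k|\le\frac1{q_{k+1}},\label{cf1}\\
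\|h\alpha\|\ge\frac1{2q_k}\quad\text{for integers $h$ with }0<|h|<q_k.\label{cf2}
\end{gather}

\section{The number of coprime pairs}

The equidistribution of $n\alpha$ modulo one says that, for each bounded interval $J\subset\R$,
\begin{equation}\label{weyl}
\#\{(p,q)\in\Z^2:X<q\le2X,\ q\alpha-p\in J\}=(|J|+o(1))X\qquad(X\to\infty).
\end{equation}
We show that a fixed proportion of these pairs are coprime.

\begin{theorem}\label{count}
Let $I\subset\R$ be a bounded interval of positive length. For all large $Q$, at least $|I|Q/3$ coprime pairs $(p,q)$ satisfy
\begin{equation}\label{box}
Q<q\le2Q,\qquad q\alpha-p\in I.
\end{equation}
\end{theorem}

\begin{proof}
Let $A_d$ be the number of solutions of \eqref{box} with $\gcd(p,q)=d$. Dividing such a solution by $d$ gives a pair counted in \eqref{weyl} with $X=Q/d$ and $J=d^{-1}I$. Hence, as $Q\to\infty$,
\begin{equation}\label{small}
\sum_{d\ge1}A_d=(|I|+o(1))Q,\qquad
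A_d\le\Big(\frac{|I|}{d^2}+o(1)\Big)Q\quad\text{for each fixed }d.
\end{equation}

Choose $R$ with $I\subset[-R,R]$. Every solution of \eqref{box} has $|p/q-\alpha|\le R/Q$. The solutions with gcd equal to $d$ give distinct fractions $p/q$, whose reduced denominators are at most $2Q/d$. These fractions are therefore at least $(d/2Q)^2$ apart. As they lie in an interval of length $2R/Q$,
\[
A_d\le1+\frac{8RQ}{d^2}\qquad\text{for all }d\text{ and }Q.
\]
Let $b(Q)$ be the least denominator of a rational number within $R/Q$ of $\alpha$. Then $A_d=0$ for $d>2Q/b(Q)$, and $b(Q)\to\infty$ because $\alpha$ is irrational. So for each $D\in\N$,
\begin{equation}\label{large}
\sum_{d>D}A_d\le\frac{2Q}{b(Q)}+\sum_{d>D}\frac{8RQ}{d^2}\le\Big(\frac{8R}{D}+o(1)\Big)Q.
\end{equation}

By \eqref{small} and \eqref{large},
\[
\liminf_{Q\to\infty}\frac{A_1}{Q}\ge|I|\Big(1-\sum_{d\ge2}\frac1{d^2}\Big)-\frac{8R}{D}.
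\]
Let $D\to\infty$. Since $\sum_{d\ge2}d^{-2}=\pi^2/6-1<2/3$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

\begin{proof}
Each $\gamma$ for which the conclusion fails belongs to one of the closed sets
\[
E_N=\Big\{\gamma\in\R:n\|\gamma-n\alpha\|'\ge\frac1N\text{ for all }n\ge N\Big\},\qquad N=2,3,\dots.
\]
We fix $N$ and show that $|E_N|=0$.

Let $I$ be a bounded interval of positive length, and let $Q=q_k\ge N$ with $k$ large. For each coprime solution $(p,q)$ of \eqref{box}, take the open interval of length $1/(NQ)$ centered at $q\alpha-p$. Its points $\gamma$ satisfy $q|\gamma-q\alpha+p|<1/N$, so it misses $E_N$.

These intervals are disjoint, because their centers are at least $1/(2Q)$ apart. Indeed, two centers with the same $q$ differ by a nonzero integer, and for two different values of $q$ we can apply \eqref{cf2} to their difference. By Theorem \ref{count} there are at least $|I|Q/3$ intervals. Their centers lie in $I$, so the part of their union outside $I$ has measure at most $1/(NQ)$. Thus
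\[
|I\setminus E_N|\ge\frac{|I|}{3N}-\frac1{NQ}.
\]
Letting $k\to\infty$, we obtain $|I\cap E_N|\le(1-\frac1{3N})|I|$ for every $I$. So $E_N$ has no point of density one. By the Lebesgue density theorem almost every point of $E_N$ is such a point, and therefore $|E_N|=0$.
\end{proof}

\section{Proof of Theorem \ref{thmexp}}

We first reduce the problem to the position of the points $(q_{k-1}\gamma,q_k\gamma)$ in the plane.

\begin{lemma}\label{transfer}
Suppose that, for all large $k$, we have $\|q_k\gamma\|\ge1/4$ and no coprime pair lies within distance $16C$ of $(q_{k-1}\gamma,q_k\gamma)$. Then \eqref{Cq} has finitely many coprime solutions.
\end{lemma}

\begin{proof}
Otherwise there are coprime solutions $(p,q)$ with $|q|$ arbitrarily large. Take one, and put $m_j=qp_j-pq_j$. The identity
\[
m_j-q_j\gamma=q_j(q\alpha-p-\gamma)-q(q_j\alpha-p_j),
\]
together with \eqref{Cq} and \eqref{cf1}, gives
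\begin{equation}\label{mj}
|m_j-q_j\gamma|\le\frac{Cq_j}{|q|}+\frac{|q|}{q_{j+1}}.
\end{equation}
Define $k$ by $q_k\le8|q|<q_{k+1}$; it is large when $|q|$ is. For $j=k$, \eqref{mj} yields $1/4\le Cq_k/|q|+1/8$, that is, $|q|\le8Cq_k$. Hence, for both $j=k-1$ and $j=k$, each term on the right of \eqref{mj} is at most $8C$. So $(m_{k-1},m_k)$ lies within $16C$ of $(q_{k-1}\gamma,q_k\gamma)$. This pair is coprime, being the image of $(p,q)$ under an integer matrix of determinant $\pm1$, which contradicts the hypothesis.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmexp}]
We may assume $C\ge1$. Choose distinct primes $\ell_{ij}>34C$, one for each pair of odd integers $i,j\in[-34C,34C]$, and let $P$ be their product. The Chinese remainder theorem gives an odd integer $u>0$ with
\[
u\equiv-i\pmod{\ell_{ij}}\quad\text{for all }i,j.
\]
Since $0<|i|<\ell_{ij}$, the numbers $2u$ and $P$ are coprime. So there is also an integer $v>1$ with
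\[
v\equiv1\pmod{2u},\qquad v\equiv-j\pmod{\ell_{ij}}\quad\text{for all }i,j.
\]
Set
\[
\alpha=\Big[u,\frac{v-1}{u},10P,10P,10P,\dots\Big],\qquad\gamma=\frac12.
\]
Then $\alpha$ is a quadratic irrational and $\gamma\notin\alpha\Z+\Z$. We have $q_1=u$, $q_2=v$ and $q_k\equiv q_{k-2}\pmod{2P}$ for $k\ge3$. Thus, for $k\ge2$, the pair $(q_{k-1},q_k)$ is congruent modulo $2P$ to $(u,v)$ if $k$ is even, and to $(v,u)$ if $k$ is odd. In particular every $q_k$ is odd, and $\|q_k\gamma\|=1/2$.

Let $k\ge2$, and let $(x,y)\in\Z^2$ lie within $17C$ of $(q_{k-1}/2,q_k/2)$. Then
\[
2x=q_{k-1}+i,\qquad 2y=q_k+j
\]
with odd $i,j\in[-34C,34C]$. So $x$ and $y$ are both divisible by $\ell_{ij}$ if $k$ is even, and by $\ell_{ji}$ if $k$ is odd. Lemma \ref{transfer} now gives the theorem.
\end{proof}

\begin{remark}\label{dense}
The values $2P$ and $16C$ would have served above in place of $10P$ and $17C$. The slack gives a dense uncountable set of $\gamma$ for the same $\alpha$. Put $\theta_n=q_n\alpha-p_n$ and
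\[
\gamma=\frac12+P\beta,\qquad\beta=r\alpha+s+\sum_{n\ge2}e_n\theta_n,\qquad r,s\in\Z,\quad e_n\in\{0,1\}.
\]
These numbers are dense because $\alpha\Z+\Z$ is. There are uncountably many of them because $|\theta_{n+1}|\le|\theta_n|/5$ for $n\ge2$, by \eqref{cf1}. For $k,n\ge2$,
\[
\|q_k\theta_n\|=\|q_kq_n\alpha\|\le\frac{q_{\min(k,n)}}{q_{\max(k,n)+1}}\le(10P)^{-1-|k-n|}.
\]
Hence $\|q_k\beta\|\le|r|/q_{k+1}+2/(10P-1)\le1/(4P)$ for large $k$. So $(q_{k-1}\gamma,q_k\gamma)$ eventually lies within $1/4$ of a translate of $(q_{k-1}/2,q_k/2)$ by a vector of $P\Z^2$. Such translations preserve divisibility by each $\ell_{ij}$, so both hypotheses of Lemma \ref{transfer} still hold.

There is similar freedom in $\alpha$. Each partial quotient $10P$ may be replaced by any positive multiple of $10P$, which gives uncountably many $\alpha$. For density, prescribe $a_1,\dots,a_n$; after appending one term if necessary, $q_n$ is odd. Take the primes $\ell_{ij}$ larger than $q_n$ as well, add the condition $u\equiv q_{n-1}\pmod{q_n}$, replace $v\equiv1$ by $v\equiv q_n\pmod{2u}$, and choose $v>u>q_n$. Then
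\[
\alpha=\Big[a_1,\dots,a_n,\frac{u-q_{n-1}}{q_n},\frac{v-q_n}{u},10P,10P,\dots\Big]
\]
has $q_{n+1}=u$ and $q_{n+2}=v$, and the arguments above apply with the indices shifted by $n$.
\end{remark}

\end{document}
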